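\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\numberwithin{equation}{section}

\title[Schmidt--Spitzer theory for rectangular matrices]
{Schmidt--Spitzer theory for rectangular Toeplitz matrices}
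\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic distribution of the eigenvalues of rectangular banded Toeplitz matrices. Given a Laurent polynomial $c(t)=\sum c_jt^j$, a point $x\in\bC^{n+1}$ is an eigenvalue if the $m\times(m+n)$ Toeplitz matrix with symbol
$$c(t)-x_0-x_1t-\dots-x_nt^n$$
has rank less than $m$. We prove that for every $c$ the normalized counting measures of these $\binom{m+n}{n+1}$ points converge to an explicit mixed Monge--Amp\`ere measure, and we find its support. We then settle two conjectures of P.~Alexandersson and B.~Shapiro. Their multivariate Schmidt--Spitzer conjecture holds under a nonresonance condition, in particular whenever $c_{-1}\ne0$ or $c_{n+1}\neq0$, but is false in general. Their conjecture on multihermitian matrices is true, and for such matrices we obtain a multivariate version of Szeg\H o's limit theorem.
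\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The study of the spectra of large Toeplitz matrices goes back to O.~Toeplitz and G.~Szeg\H o. A banded Toeplitz matrix $(c_{b-a})_{0\le a,b<m}$ is encoded by its symbol
\begin{equation}\label{eq:symbol}
c(t)=\sum_{j=-k}^hc_jt^j,\qquad k,h\ge1,\quad c_{-k}c_h\ne0.
\end{equation}
Write $\bT$ for the unit circle. We normalize Haar measures to have mass $1$ and set $dd^c=\frac i\pi\partial\bar\partial$. The following two results are the basis of the classical theory.

\begin{theorem}[Szeg\H o, see \cite{GS}]\label{th:Sz}
If $c$ is real on $\bT$, then the eigenvalues are real, and as $m\to\infty$ their normalized counting measures converge to the image under $c$ of the Haar measure of $\bT$.
\end{theorem}

\begin{theorem}[Schmidt--Spitzer--Hirschman \cite{SS}, \cite{Hi}, see also \cite{Ul}]\label{th:SSH}
Let $\al_1(x),\dots,\al_{k+h}(x)$ be the solutions of $c(t)=x$, listed by increasing modulus. Then as $m\to\infty$
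\begin{enumerate}
\item the spectra converge to the set $\{x\in\bC:|\al_k(x)|=|\al_{k+1}(x)|\}$;
\item their normalized counting measures converge to $dd^c\log|\al_{k+1}\cdots\al_{k+h}|$.
\end{enumerate}
\end{theorem}

In \cite{Sh} B.~Shapiro interpreted the Van Vleck polynomials of Heine--Stieltjes theory as eigenvalues of a \emph{rectangular} matrix. Let $A$ be an $m\times(m+n)$-matrix. For $s=0,\dots,n$ let $I_s$ be the matrix of the same size with entries $1$ at the positions $(a,a+s)$ and $0$ elsewhere. Throughout the paper
$$d=n+1.$$
A point $x=(x_0,\dots,x_n)\in\bC^d$ is an \emph{eigenvalue} of $A$ if $A-\sum x_sI_s$ has rank less than $m$. Its \emph{multiplicity} is the local colength of the ideal of maximal minors. Since determinantal varieties are Cohen--Macaulay, this is also the local intersection multiplicity used in \cite{Sh}. Every nonzero combination of the $I_s$ has full rank, so no eigenvalue escapes to infinity. This gives the following count.

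\begin{theorem}[{\cite[\S 2.1]{Sh}, \cite{ShSh}}]\label{th:count}
Every $m\times(m+n)$-matrix has exactly $\binom{m+n}{n+1}$ eigenvalues, counted with multiplicities.
\end{theorem}

P.~Alexandersson and B.~Shapiro \cite{AS} asked what becomes of Theorems~\ref{th:Sz} and~\ref{th:SSH} in this setting. Fix $n$ with $1\le n<h$. Let $\E_m\subset\bC^d$ be the set of eigenvalues of the matrix $(c_{b-a})$, $0\le a<m$, $0\le b<m+n$. Let $\mu_m$ be the probability measure on $\E_m$ whose weights are proportional to the multiplicities. Put
\begin{equation}\label{eq:f}
f(t,x)=\sum_jf_j(x)t^j=c(t)-\sum_{j=0}^nx_jt^j,\qquad Q(t,x)=t^kf(t,x).
\end{equation}
From now on $\al_1(x),\dots,\al_{k+h}(x)$ are the roots of $Q(t,x)$, listed by increasing modulus. None of them is zero. Define
\begin{align*}
B&=\{x\in\bC^d: x=\lim_{m\to\infty}x^{(m)}\text{ for some }x^{(m)}\in\E_m\},\\
C&=\{x\in\bC^d:|\al_k(x)|=|\al_{k+1}(x)|=\dots=|\al_{k+d}(x)|\}.
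\end{align*}
The symbol is called \emph{multihermitian} if $h=k+n$ and $c_{n-j}=\overline{c_j}$ for all $j$. The Main Problem of \cite{AS}, specialized to banded Toeplitz matrices, and the two conjectures accompanying it are as follows.

\medskip
\noindent{\bf Problem.} Decide whether the measures $\mu_m$ converge, and describe the support and the density of the limit.

\begin{conjecture}[\cite{AS}]\label{con:1}
For every symbol one has $B=C$.
\end{conjecture}

\begin{conjecture}[\cite{AS}]\label{con:2}
For a multihermitian symbol every $x\in\E_m$ satisfies $x_{n-j}=\overline{x_j}$, $j=0,\dots,n$.
\end{conjecture}

It is proved in \cite{AS} that $C$ is compact and that $B\subseteq C$. Both conjectures are verified there for $c=t^{-1}+t^{n+1}$, where the eigenvalues are the explicitly known common zeros of multivariate Chebyshev polynomials. We know of no further progress for $n\ge1$. Below we prove convergence and find the support for all symbols, compute the density for generic and for multihermitian symbols, and decide both conjectures.

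\subsection{Generalization of Hirschman's theorem}

For $j=0,\dots,n$ set
$$G_j(x)=\log|c_h|+\sum_{i>k+j}\log|\al_i(x)|.$$
These functions are continuous and plurisubharmonic on $\bC^d$. Hence the product below is defined in the sense of Bedford and Taylor \cite{BT}.

\begin{theorem}\label{th:limit}
For every symbol \eqref{eq:symbol} and every $1\le n<h$ the measures $\mu_m$ converge weakly to the probability measure
$$\mu=dd^cG_0\wedge dd^cG_1\wedge\dots\wedge dd^cG_n.$$
\end{theorem}

The proof uses the count of \cite{Sh} and an elimination resembling Heine's. The eigenvalues are cut out by too many equations, but a triangular elimination reduces these to as many equations as there are unknowns. The binomial coefficient of Theorem~\ref{th:count} then appears as the Bezout number $m(m+1)\cdots(m+n)$ divided by $d!$. For Toeplitz matrices this can be realized by equations whose asymptotics is known. Put
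\begin{equation}\label{eq:D}
D_{j,m}(x)=\det\big(f_{j+b-a}(x)\big)_{0\le a,b<m+j},\qquad j=0,\dots,n.
\end{equation}

\begin{proposition}\label{pr:ci}
The solution set of the system $D_{0,m}=\dots=D_{n,m}=0$ is exactly $\E_m$. The multiplicity of each solution is $d!$ times its multiplicity as an eigenvalue.
\end{proposition}

\begin{remark}
It matters that the sizes of the determinants \eqref{eq:D} increase with $j$. The $d$ determinants of equal size used in \cite{AS} have extra common zeros.
\end{remark}

As in \cite{Sh}, the count is accompanied by a localization in a convex hull. Let $Pol_n$ be the space of polynomials of degree at most $n$. For $t_0,\dots,t_n\in\bC^*$ let $\La(t_0,\dots,t_n)\in\bC^d$ be the coefficient vector of the element of $Pol_n$ which interpolates $c$ at $t_0,\dots,t_n$, in the sense of Hermite if some nodes coincide. The map $\La$ is continuous and depends linearly on $c$.

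\begin{proposition}\label{pr:hull}
All the sets $\E_m$ lie in the convex hull of $\La(\bT^d)$.
\end{proposition}

To describe the support of $\mu$ we need one more notion.

\begin{definition}
A point $y\in\bC^d$ is \emph{regular} if the roots of $Q(t,y)$ are simple and, for any $d+1$ of them $\be_0,\dots,\be_d$, the ratios $\be_1(x)/\be_0(x),\dots,\be_d(x)/\be_0(x)$ are holomorphic coordinates near $y$. We denote by $\N$ the set of non-regular points.
\end{definition}

\begin{theorem}\label{th:supp}
\begin{enumerate}
\item For every symbol, $\supp\mu=\overline{C\setminus\N}\subseteq B\subseteq C$.
\item Let $y\in C\setminus\N$, and suppose that exactly $d+1$ roots $\be_0,\dots,\be_d$ of $Q(t,y)$ have modulus $|\al_k(y)|$. Then near $y$ the set $C$ is a real manifold with coordinates $\theta_i=\arg(\be_i/\be_0)$, $i=1,\dots,d$, and
$$\mu=\frac{d!}{(2\pi)^d}\,|d\theta_1\wedge\dots\wedge d\theta_d|.$$
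\item For all symbols outside a nowhere dense semialgebraic set, the points described in {\rm(2)} carry the whole mass of $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Generalization of the Schmidt--Spitzer theorem, degeneracies and nonresonance condition}

Congruences in the next definition are taken in $\bC[t,t^{-1}]$.

\begin{definition}
The symbol $c$ is \emph{resonant} if there is a polynomial $q$ of degree $n+2$, with all roots on $\bT$, such that every monomial $t^j$ with $c_j\ne0$ is congruent modulo $q$ to an element of $Pol_n$.
\end{definition}

Resonance depends only on which diagonals of the matrix are nonzero. For $p\in Pol_n$ neither $t^{n+1}-p(t)$ nor $1-tp(t)$ can have $n+2$ roots. Hence a symbol with $c_{n+1}\ne0$ or $c_{-1}\ne0$ is nonresonant.

\begin{theorem}\label{th:nonres}
If $c$ is nonresonant, then $B=C=\supp\mu$, and $\E_m\to C$ in the Hausdorff metric. In particular, Conjecture~\ref{con:1} holds whenever $c_{-1}\ne0$ or $c_{n+1}\ne0$.
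\end{theorem}

\noindent{\bf On degeneracies.} Theorem~\ref{th:SSH} needs no such assumption. With two spectral parameters, however, the set $C$ can contain a piece of a complex curve which the eigenvalues do not approach.

\begin{theorem}\label{th:counter}
Conjecture~\ref{con:1} is false. For $n=1$ and
$$c(t)=t^4+4t^3+8t^{-2}-4t^{-3}$$
the point $(x_0,x_1)=(0,9)$ belongs to $C$, but some neighborhood of it is disjoint from $\E_m$ for all large $m$.
\end{theorem}

\subsection{Generalization of Szeg\H o's theorem}

For multihermitian symbols, resonant or not, both conjectures hold. The value of the symbol at a random point of $\bT$, which appears in Theorem~\ref{th:Sz}, is replaced by its interpolation polynomial at $n+1$ independent random points.

\begin{theorem}\label{th:herm}
For every multihermitian symbol
\begin{enumerate}
\item each $x\in\E_m$ satisfies $x_{n-j}=\overline{x_j}$ for $j=0,\dots,n$, and $\E_m\subset C$;
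\item $B=C=\supp\mu$;
\item $\mu$ is the image under $\La$ of the Haar measure of $\bT^d$. In particular, $C=\La(\bT^d)$.
\end{enumerate}
\end{theorem}

\medskip
{\em Some literature.} The theory for square banded matrices is presented in \cite{BG}. It rests on Widom's formula \cite{Wi}, whose relation to Schur polynomials is discussed in \cite{Al}. The limit measure of Theorem~\ref{th:SSH} was characterized by an equilibrium problem in \cite{DK}, and this was extended to block matrices in \cite{Del}. For recent work on Van Vleck spectra see \cite{Sh2}. These spectral results all concern a single spectral parameter.

The set-theoretic part of Proposition~\ref{pr:ci} is a form of the classical block structure of the Pad\'e table, see \cite{Gr} and compare \cite{Va}. Lemma~\ref{lm:CR} below is an elementary relative of the support theorems for currents in \cite{Bas}. Lemma~\ref{lm:mass} is an inequality of Chern--Levine--Nirenberg type, and the comparisons of Monge--Amp\`ere measures by taking maxima follow a standard technique, see \cite{BT}, \cite{De}.

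\section{Proof of the generalized Hirschman theorem}\label{sec:limit}

\subsection{Elimination and localization}

We prove Propositions~\ref{pr:ci} and~\ref{pr:hull} for an arbitrary Laurent polynomial $c$ and any $n\ge0$. This generality is needed later.

\begin{proof}[Proof of Proposition~\ref{pr:ci}]
Put $s_i=f_{1-m+i}$ for $0\le i\le 2m+2n-2$, and define a linear functional by $\LL(t^i)=s_i$. Let $H_r=\det(s_{a+b})_{0\le a,b<r}$, with $H_0=1$. Reversing the order of the rows turns our pencil into the Hankel matrix
$$\mathcal H=(s_{a+b}),\qquad 0\le a<m,\quad 0\le b<m+n,$$
and shows that $D_{j,m}=\pm H_{m+j}$.

Suppose that $H_r\ne0$ at some point, where $r<m$. Near this point there is a unique monic polynomial $P$ of degree $r$ with $\LL(Pt^b)=0$ for $b<r$, and its coefficients are holomorphic. Set $\eps_i=\LL(Pt^{r+i})$. We claim that for $0\le j<m+n-r$
\begin{equation}\label{eq:elim}
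H_{r+j+1}\equiv\pm H_r\,\eps_j^{\,j+1}\pmod{\eps_0,\dots,\eps_{j-1}}.
\end{equation}
Indeed, unitriangular row operations replace the row with number $r+a$, $0\le a\le j$, by $(\LL(Pt^{a+b}))_b$. Modulo $\eps_0,\dots,\eps_{j-1}$ the new entries vanish for $a+b<r+j$, and they equal $\eps_j$ for $a+b=r+j$. So the matrix becomes block triangular. One block has determinant $H_r$, and the other is antitriangular with $\eps_j$ on the antidiagonal. This proves \eqref{eq:elim}.

If the rows of $\mathcal H$ are dependent, then clearly $H_m=\dots=H_{m+n}=0$. Conversely, let these determinants vanish, and take the largest $r<m$ with $H_r\ne0$. By \eqref{eq:elim} we get successively $\eps_0=\dots=\eps_{m+n-r-1}=0$. Thus $\LL(Pt^b)=0$ for all $b<m+n$, which is a dependence among the rows of $\mathcal H$. The first assertion follows.

Now consider an eigenvalue at which $H_{m-1}\ne0$, and take $r=m-1$. The last row of $\mathcal H$ can be replaced by $(0,\dots,0,\eps_0,\dots,\eps_n)$. Therefore the ideal of maximal minors is locally $(\eps_0,\dots,\eps_n)$. The multiplicity $\iota$ of an isolated common zero of $d$ functions on $\bC^d$ depends only on the ideal they generate, and it is additive when one of the functions is factored. Hence \eqref{eq:elim} gives
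$$\iota(\eps_0,\dots,\eps_{j-1},H_{m+j},\dots,H_{m+n})=(j+1)\,\iota(\eps_0,\dots,\eps_j,H_{m+j+1},\dots,H_{m+n}).$$
Combining these relations for $j=0,\dots,n$ we obtain the factor $d!$.

To remove the assumption $H_{m-1}\ne0$, regard all the $s_i$ as independent variables. Let $Z$ be the scheme defined by the maximal minors of $\mathcal H$, and $W$ the scheme defined by $H_m,\dots,H_{m+n}$. The argument above shows that they have the same points. Project them to the space of all the variables except $s_{m-1},\dots,s_{m-1+n}$. The fibers are sets of eigenvalues, so they are finite by Theorem~\ref{th:count}.

Hence both schemes have the expected codimension $d$. Thus $W$ is a complete intersection, and $Z$ is Cohen--Macaulay by the Eagon--Northcott theorem, see \cite[Ch.~2]{BV}. Both projections are therefore flat. Consequently, for either scheme, the multiplicity of a point in its fiber is the sum of the multiplicities of the nearby points in a nearby fiber.

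It remains to see that a generic fiber misses $\{H_{m-1}=0\}$. For a nonzero $S\in Pol_{m-1}$ the conditions $\LL(St^b)=0$, $b<m+n$, are linearly independent. So $Z$ is the image of a vector bundle over $\mathbb P^{m-1}$ and is irreducible. The sum of the evaluations at $m-1$ distinct points is a functional which lies in $Z$ and has $H_{m-1}\ne0$. Hence $Z\cap\{H_{m-1}=0\}$ has smaller dimension than the base of the projection.
\end{proof}

A nonzero vector in the left kernel of the pencil is the same thing as a nonzero polynomial $S\in Pol_{m-1}$ such that
\begin{equation}\label{eq:gap}
S(t)f(t,x)\ \text{ contains none of the monomials }\ 1,t,\dots,t^{m+n-1}.
\end{equation}
It plays the role of the Stieltjes polynomial in \cite{Sh}.

\begin{proof}[Proof of Proposition~\ref{pr:hull}]
Take $x\in\E_m$ and $S$ as in \eqref{eq:gap}. Let $\nu$ be the measure $|S(t)|^2|dt|$ on $\bT$. By \eqref{eq:gap}, $Sf$ is orthogonal on $\bT$ to $Sp$ for every $p\in Pol_n$. In other words,
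\begin{equation}\label{eq:orth}
\int_\bT f(t,x)\overline{p(t)}\,d\nu=0,\qquad p\in Pol_n.
\end{equation}
This is a linear system for $x$ whose matrix is the Gram matrix of $1,t,\dots,t^n$. Let $\Delta=\det(t_a^b)_{0\le a,b\le n}$. Replacing the column $(t_a^l)$ in $\Delta$ by $(c(t_a))$ gives $\La_l\Delta$, where $\La_l$ is the $l$-th coordinate of $\La$. Cramer's rule and the integral form of the Cauchy--Binet formula now yield
$$x=\frac{\int_{\bT^d}\La\,|\Delta|^2\,d\nu^{\otimes d}}{\int_{\bT^d}|\Delta|^2\,d\nu^{\otimes d}}.$$
(This is the classical expression of a least squares approximant as an average of interpolants.) The right-hand side lies in the convex hull of $\La(\bT^d)$.
\end{proof}

\subsection{Asymptotics of the determinants}

Put
$$\Gamma_j=\{x:|\al_{k+j}(x)|=|\al_{k+j+1}(x)|\},\qquad \Sigma_j=\Gamma_0\cap\dots\cap\Gamma_{j-1},$$
so that $\Sigma_0=\bC^d$ and $\Sigma_d=C$. Let $\pi_j:\bC^d\to\bC^{d-j}$ be the projection $x\mapsto(x_j,\dots,x_n)$.

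The discriminant of $Q(t,x)$ in $t$ is not identically zero, as one sees by varying $x_0$. Off its zero set, $G_j$ is locally a maximum of finitely many pluriharmonic functions. Being continuous, $G_j$ is then plurisubharmonic everywhere. Off $\Gamma_j$ the product $\prod_{i>k+j}\al_i$ is holomorphic and nonzero, so $G_j$ is pluriharmonic there. Set
$$u_{j,m}=\frac1{m+j}\log|D_{j,m}|.$$
The next statement is essentially Widom's, see \cite{Wi}, \cite{Al}.

\begin{lemma}\label{lm:widom}
There are numbers $\delta_m\to0$ such that $u_{j,m}\le G_j+\delta_m$ on $\bC^d$. Moreover, $u_{j,m}\to G_j$ locally uniformly on $\bC^d\setminus\Gamma_j$.
\end{lemma}

\begin{proof}
Put $M=m+j$ and $r=h-j$. We use standard identities for Schur polynomials, see \cite[Ch.~I]{Ma}. Since $f_l=(-1)^{h-l}c_he_{h-l}(\al)$, the dual Jacobi--Trudi formula gives $D_{j,m}=\pm c_h^Ms_{(M^r)}(\al)$. Let $\al'$ be the list of the first $k+j$ roots and $\al''$ the list of the last $r$ roots. For a partition $\la\subset(M^r)$ one has $s_{(M^r)/\la}(\al'')=(\prod\al'')^Ms_\la(1/\al'')$. Hence
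$$|D_{j,m}|=e^{MG_j}\Big|\sum_{\la\subset(M^r)}s_\la(\al')\,s_\la(1/\al'')\Big|.$$
Each term is bounded by $\vartheta^{|\la|}s_\la(1^{k+j})s_\la(1^r)$, where $\vartheta=|\al_{k+j}/\al_{k+j+1}|\le1$. So the sum is bounded by $s_{(M^r)}(1^{k+h})$, which is a polynomial in $M$. This proves the first claim.

On a compact set disjoint from $\Gamma_j$ the number $\vartheta$ stays away from $1$. By Cauchy's identity the sum converges there uniformly to $\prod_{a\le k+j<b}(1-\al_a/\al_b)^{-1}$, which is bounded away from $0$ and $\infty$.
\end{proof}

The case $j=d$ of the following lemma is in \cite{AS}.

\begin{lemma}\label{lm:proper}
The restriction of $\pi_j$ to $\Sigma_j$ is proper. In particular, $C$ is compact.
\end{lemma}

\begin{proof}
Let $j\ge1$, and suppose that $x'=(x_0,\dots,x_{j-1})\to\infty$ while $\pi_j(x)$ stays bounded. Along a subsequence $Q(t,x)/|x'|$ tends to $t^kp(t)$ with $0\ne p\in Pol_{j-1}$. By Hurwitz's theorem $\al_k\to0$ and $\al_{k+j}\to\infty$. This is impossible on $\Sigma_j$.
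\end{proof}

\subsection{Non-regular points}

Any $d$ roots of $Q(t,x)$, counted with multiplicity, determine $x$ by interpolation. We use this repeatedly.

\begin{lemma}\label{lm:dil}
Let $q(t)$ be a divisor of $Q(t,y)$ of degree at least $d+1$. Suppose that there are infinitely many points $x$ such that $q(t)$ divides $Q(\tau t,x)$ for some $\tau\in\bC^*$. Then
\begin{enumerate}
\item every $t^j$ with $c_j\ne0$ is congruent modulo $q$ to some $r_j\in Pol_n$;
\item there is a nonconstant holomorphic map $\tau\mapsto x(\tau)$ on $\bC^*$ such that $x(1)=y$ and $q(t)$ divides $Q(\tau t,x(\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau$ determines $x$, infinitely many values of $\tau$ occur. For each of them the class of $c(\tau t)=\sum c_j\tau^jt^j$ in the vector space $\bC[t,t^{-1}]/((q)+Pol_n)$ vanishes. This class is a Laurent polynomial in $\tau$, so all its coefficients vanish. This is (1).

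Define $x(\tau)$ by $\sum_ix_i(\tau)\tau^it^i=\sum_jc_j\tau^jr_j(t)$. Then $q(t)$ divides $Q(\tau t,x(\tau))$, and $x(1)=y$ by the uniqueness of interpolation. The map is nonconstant because $Q(t,y)$ has finitely many roots.
\end{proof}

\begin{lemma}\label{lm:N}
The set $\N$ is closed and pluripolar.
\end{lemma}

\begin{proof}
Regularity is an open condition. Off the discriminant, $\N$ is locally the union of the zero sets of the Jacobians of finitely many maps $x\mapsto(\be_1/\be_0,\dots,\be_d/\be_0)$. It suffices to show that none of these Jacobians vanishes identically.

Otherwise one of the maps has constant rank less than $d$ on some open set $O$, and all its fibers in $O$ are infinite. Then Lemma~\ref{lm:dil} applies at every $y\in O$ with $q=\prod_{i=0}^d(t-\be_i(y))$. So the divided differences of $t^h$ and $t^{-k}$ at the nodes $\be_0,\dots,\be_d$ vanish. These divided differences are
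$$\sigma_{h-d}(\be_0,\dots,\be_d)\qquad\text{and}\qquad\frac{(-1)^d}{\be_0\cdots\be_d}\,\sigma_{k-1}(\be_0^{-1},\dots,\be_d^{-1}),$$
where $\sigma_a$ is the complete homogeneous symmetric polynomial of degree $a$. The map $y\mapsto(\be_0,\dots,\be_d)$ is injective on $O$. Hence these two Laurent polynomials vanish on a common hypersurface in $(\bC^*)^{d+1}$, and they have a common factor $g$ which is not a monomial.

A polynomial factor of $\sigma_a$ is homogeneous. It contains a pure power of every variable, since $\sigma_a$ does not vanish at the coordinate vectors. Therefore the Newton polytope of $g$ is a translate of a positive multiple of the standard $d$-simplex, and also a translate of a negative multiple of it. For $d\ge2$ this is impossible.
\end{proof}

\subsection{Convergence of currents}

We use the following standard facts, see \cite{BT} and \cite[Ch.~III]{De} for (a), (b), and \cite{Ch}, \cite{Fu} for (c).

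\begin{itemize}
\item[(a)] If $u$ is continuous and plurisubharmonic and $T$ is a closed positive current, then $dd^cu\wedge T:=dd^c(uT)$ is closed and positive. For such functions the products $dd^cu_1\wedge\dots\wedge dd^cu_j$ are local, symmetric, and continuous under locally uniform convergence. They put no mass on pluripolar sets.
\item[(b)] The mass of $dd^cu_1\wedge\dots\wedge dd^cu_d$ in an open ball does not change if the $u_i$ are replaced by continuous plurisubharmonic functions which agree with them off a compact subset of the ball.
\item[(c)] Let $V$ be an effective algebraic cycle of pure dimension, and $F$ a polynomial vanishing identically on no component of $V$. Then $\log|F|\,[V]$ has locally finite mass, and $dd^c(\log|F|\,[V])$ is the current of integration over the intersection cycle $V\cdot\operatorname{div}F$.
\end{itemize}
We write $\|R\|_X$ for the mass on $X$ of a current $R$ of order zero.

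\begin{lemma}\label{lm:mass}
Let $\pi:\bC^d\to\bC^p$ be a coordinate projection which is proper on a closed set $K$. Let $\bB\subset\bC^p$ be a closed ball and $X\subset\bC^d$ a compact set. Then there are a smooth form $\Omega\ge0$ of top degree on $\bC^p$ supported in $\bB$, a compact set $Y$, and a constant $L$ such that
$$\|R\|_X\le L\Big(\int R\wedge\pi^*\Omega+\|dd^cR\|_Y\Big)$$
for every positive current $R$ of bidimension $(p,p)$ supported in $K$ for which $dd^cR$ has order zero.
\end{lemma}

\begin{proof}
For $p=0$ take $\Omega=1$. Let $p\ge1$, and let $\bB$ have center $a$ and radius $\rho$. Denote by $\widetilde\max$ a smooth regularized maximum which equals the maximum when its arguments differ by at least $1$. The function
$$\phi=\widetilde\max\big(\log(|\pi(x)-a|/\rho),\,-1\big)$$
is smooth and plurisubharmonic, and $(dd^c\phi)^p=\pi^*\Omega$ with $\Omega\ge0$ supported in $\bB$.

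Put $A=\max_X\phi$ and $Y=K\cap\{\phi\le A+4\}$. The set $Y$ is compact, so we can choose $\eps>0$ with $\eps|x|^2<1$ on $Y$. Define
$$\psi=\widetilde\max(\phi,A+2+\eps|x|^2)\ \text{ on }\{\eps|x|^2<1\},\qquad \psi=\phi\ \text{ on }\{\phi>A+4\}.$$
The two definitions agree on the overlap. They give a smooth plurisubharmonic function on a neighborhood of $K$, equal to $A+2+\eps|x|^2$ near $X\cap K$. The support of $\psi-\phi$ meets $K$ inside $Y$. With $\Theta=\sum_{i<p}(dd^c\phi)^i\wedge(dd^c\psi)^{p-1-i}$ we get
$$\int R\wedge(dd^c\psi)^p=\int R\wedge\pi^*\Omega+\int dd^cR\wedge(\psi-\phi)\Theta.$$
The left-hand side is at least a fixed positive multiple of $\|R\|_X$.
\end{proof}

\begin{lemma}\label{lm:CR}
Let $R$ be a positive current of bidimension $(p,p)$ in a domain with holomorphic coordinates $w_1,\dots,w_d$, and let $dd^cR$ have order zero. If $l\le d$ and $p+l>d$, then $R$ has no mass on the set $\{\re w_1=\dots=\re w_l=0\}$.
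\end{lemma}

\begin{proof}
Let $\omega=dd^c|w|^2$ and $\xi=\re w_a$, where $a\le l$. Take a test function $\chi$, and a test function $\theta$ on $\bR$ with $\theta''(0)=1$. Put $\chi_\eps=\eps^2\theta(\xi/\eps)\chi$. As $\eps\to0$ we have $\chi_\eps\to0$ uniformly, and
$$dd^c\chi_\eps=\chi\,\theta''(\xi/\eps)\,d\xi\wedge d^c\xi+O(\eps).$$
Pass to the limit in the identity $\int\chi_\eps\,dd^cR\wedge\omega^{p-1}=\int R\wedge dd^c\chi_\eps\wedge\omega^{p-1}$. Dominated convergence gives
$$\int_{\{\xi=0\}}\chi\,R\wedge d\xi\wedge d^c\xi\wedge\omega^{p-1}=0.$$
Hence the positive measure $R\wedge\bigwedge_{b\in J}i\,dw_b\wedge d\bar w_b$, where $|J|=p$, has no mass on $\{\re w_a=0\}$ whenever $a\in J$. Since $p+l>d$, every such $J$ meets $\{1,\dots,l\}$. So the trace measure of $R$ has no mass on the set in question, and neither has $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
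For $0\le j\le d$ let $V_m^j=\{D_{0,m}=\dots=D_{j-1,m}=0\}$, with $V^0_m=\bC^d$. For $j\ge1$ apply Propositions~\ref{pr:ci} and~\ref{pr:hull} with $j-1$ in place of $n$ and with the symbol $c-\sum_{i\ge j}x_it^i$. We find that $\pi_j$ has finite fibers on $V_m^j$, so that $V_m^j$ has pure codimension $j$. We also find that $\pi_j$ is proper on the closure $K_j$ of $\bigcup_mV_m^j$. By Lemma~\ref{lm:widom},
\begin{equation}\label{eq:limsup}
\text{a compact set disjoint from $\Sigma_j$ is disjoint from $V_m^j$ for all large $m$.}
\end{equation}

Put $T_m^0=T^0=1$ and
$$T_m^{j+1}=dd^c(u_{j,m}T_m^j),\qquad T^{j+1}=dd^c(G_jT^j).$$
By (c), $T_m^j$ is the current of integration over $\operatorname{div}D_{0,m}\cdots\operatorname{div}D_{j-1,m}$, divided by $m(m+1)\cdots(m+j-1)$. Since $\deg D_{i,m}\le m+i$, Bezout's theorem shows that the masses of the $T_m^j$ are locally bounded uniformly in $m$. Proposition~\ref{pr:ci} and Theorem~\ref{th:count} give
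$$T_m^d=\mu_m.$$

We prove by induction on $j$ that $T_m^j\to T^j$. Assume this for some $j<d$. Put $p=d-j$ and
$$v_m=G_j+\delta_m-u_{j,m}\ge0,\qquad R_m=v_mT_m^j.$$
The current $R_m$ is positive, has bidimension $(p,p)$, and is supported in $K_j$. Moreover,
\begin{equation}\label{eq:ddR}
dd^cR_m=dd^c(G_jT_m^j)-T_m^{j+1}.
\end{equation}
Since $G_j$ is continuous, the positive currents $dd^c(G_jT_m^j)$ converge to $T^{j+1}$. In particular, the masses of the $dd^cR_m$ are locally uniformly bounded.

\smallskip
\emph{Step 1. The masses of the $R_m$ are locally uniformly bounded.}
By Lemma~\ref{lm:proper}, the coordinate $x_j$ is bounded on the part of $\Sigma_{j+1}$ where $|\pi_{j+1}(x)|\le1$. So there is a closed ball $\bB\subset\bC^p$ such that $\pi_j^{-1}(\bB)$ misses $\Sigma_{j+1}=\Sigma_j\cap\Gamma_j$.

The sets $V_m^j\cap\pi_j^{-1}(\bB)$ lie in a fixed compact set. By \eqref{eq:limsup} they accumulate only on $\Sigma_j\cap\pi_j^{-1}(\bB)$, which is compact and disjoint from $\Gamma_j$. By Lemma~\ref{lm:widom} the supremum of $v_m$ over $V_m^j\cap\pi_j^{-1}(\bB)$ tends to $0$. Thus $\int R_m\wedge\pi_j^*\Omega\to0$ for every $\Omega$ supported in $\bB$, and Lemma~\ref{lm:mass} gives the required bound.

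\smallskip
Consequently every subsequence has a further subsequence along which $R_m\to R$ and $T_m^{j+1}\to T'$ for some positive currents $R$ and $T'$. By \eqref{eq:ddR},
$$dd^cR=T^{j+1}-T',$$
and this current has order zero. We have to show that it vanishes.

\smallskip
\emph{Step 2. The current $R$ is supported in $\Sigma_{j+1}\cap\N$.}
It vanishes off $\Sigma_j$ by \eqref{eq:limsup}. It vanishes off $\Gamma_j$ because $v_m\to0$ locally uniformly there.

Near a regular point the roots of $Q$ are holomorphic functions of $x$. There $\Sigma_{j+1}$ is covered by finitely many sets $\{|\be_0|=\dots=|\be_{j+1}|\}$, one for each choice of $j+2$ roots. Complete such a choice to $d+1$ roots, and use the coordinates $w_a=\log(\be_a/\be_0)$. The set becomes $\{\re w_1=\dots=\re w_{j+1}=0\}$. Since $p+j+1>d$, it carries no mass of $R$ by Lemma~\ref{lm:CR}. So $R=0$ near every regular point.

\smallskip
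\emph{Step 3. No mass accumulates on $\N$.}
By Step 2, $T'=T^{j+1}$ off $\N$. By Lemma~\ref{lm:N} and (a), $T^{j+1}$ has no mass on $\N$. Hence $T''=T'-T^{j+1}=-dd^cR$ is a \emph{positive} closed current of bidimension $(p-1,p-1)$, supported in $\Sigma_{j+1}$.

Let $\Omega$ be a compactly supported form of top degree on $\bC^{p-1}$. Then $dd^c\Omega=0$. By Lemma~\ref{lm:proper}, the support of $\pi_{j+1}^*\Omega$ meets that of $R$ in a compact set. Therefore
$$\int T''\wedge\pi_{j+1}^*\Omega=-\int R\wedge\pi_{j+1}^*dd^c\Omega=0.$$
Lemma~\ref{lm:mass}, applied to $T''$ with $K=\Sigma_{j+1}$, gives $T''=0$.

\smallskip
This completes the induction, and the case $j=d$ says that $\mu_m\to\mu$. By Proposition~\ref{pr:hull} all the $\mu_m$ are supported in one compact set, so $\mu$ has mass $1$.
\end{proof}

Every neighborhood of a point of $\supp\mu$ therefore meets $\E_m$ for all large $m$. Together with \eqref{eq:limsup} for $j=d$ this gives
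\begin{equation}\label{eq:incl}
\supp\mu\subseteq B\subseteq C.
\end{equation}
If $\supp\mu=C$, the same two facts and Proposition~\ref{pr:hull} show that $\E_m\to C$ in the Hausdorff metric.

\section{Proof of the generalized Schmidt--Spitzer theorems}\label{sec:supp}

\subsection{The support and the density}

The next lemma shows that a point of $C$ can lie outside $\supp\mu$ only if the roots of modulus $|\al_k|$ can be dilated all together.

\begin{lemma}\label{lm:disc}
Let $y\in C\setminus\supp\mu$. Let $q(t)=\prod_{i=1}^s(t-\be_i)$, where $\be_1,\dots,\be_s$ are all the roots of $Q(t,y)$ of modulus $|\al_k(y)|$, repeated according to multiplicity. Then $y$ and $q$ satisfy the assumptions of Lemma~\ref{lm:dil}, and $x(\tau)\in C$ for all $\tau$ close to $1$.
\end{lemma}

\begin{proof}
The roots $\be_i$ occupy the positions $a+1,\dots,a+s$ in the list of all roots, where $a<k$ and $a+s\ge k+d$. In particular, $s\ge d+1$. For $x$ near $y$ the same positions are occupied by roots $\be_i(x)$ close to $\be_i$. Using the principal branch of the logarithm, put
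$$\la_i=\log\frac{\be_i(x)}{\be_i},\qquad \la=\frac1s\sum_i\la_i,\qquad z_i=\la_i-\la.$$
The functions $\sum\la_i$ and $\sum\la_i^2$ are holomorphic in $x$, since they are given by contour integrals around the distinct points among the $\be_i$. Hence $\la$ and $\sum z_i^2$ are holomorphic.

Let $g_j$ be the sum of the $a+s-k-j$ largest among the numbers $\re z_1,\dots,\re z_s$. Then $G_j-g_j$ is pluriharmonic near $y$. For $0\le j\le n$ we have $1\le a+s-k-j\le s-1$. Since $\sum\re z_i=0$, the number $g_j$ is positive unless all the $\re z_i$ vanish. By homogeneity, $g_j\ge\gamma\,(\sum(\re z_i)^2)^{1/2}$ with a constant $\gamma>0$. Therefore, for $x$ close enough to $y$,
$$\phi_j:=g_j-\re\sum_iz_i^2=g_j-\sum_i(\re z_i)^2+\sum_i(\im z_i)^2\ \ge\ \sum_i|z_i|^2.$$
Notice that $\phi_j(y)=0$ and $dd^c\phi_j=dd^cG_j$.

Suppose that $y$ is an isolated point of the set $\{z_1=\dots=z_s=0\}$. Take any sufficiently small ball centered at $y$. On its boundary all the $\phi_j$ are at least $3\eta$ for some $\eta>0$. Choose $\eps>0$ so that $\psi=\eta+\eps|x-y|^2\le2\eta$ in the ball. The functions $\max(\phi_j,\psi)$ equal $\phi_j$ near the boundary and equal $\psi$ near $y$. Since $(dd^c\psi)^d>0$, fact (b) shows that the ball has positive $\mu$-measure. So $y\in\supp\mu$, contrary to our assumption.

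Hence there are infinitely many points $x$ with $z_1=\dots=z_s=0$. At each of them $\be_i(x)=\tau\be_i$ for all $i$, with $\tau=e^\la$. This is the assumption of Lemma~\ref{lm:dil}. For $\tau$ close to $1$ the roots $\tau\be_i$ of $Q(t,x(\tau))$ have equal moduli and still occupy the positions $a+1,\dots,a+s$. Thus $x(\tau)\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonres}]
Suppose that $y\in C\setminus\supp\mu$, and take $q$ from Lemma~\ref{lm:disc}. Conclusion (1) of Lemma~\ref{lm:dil} remains true if $q(t)$ is replaced by $q(\rho t)$ with $\rho=|\al_k(y)|$, and then by any divisor of degree $n+2$. So $c$ is resonant. For a nonresonant symbol we therefore have $\supp\mu=C$, and the theorem follows from \eqref{eq:incl} and the sentence after it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:supp}]
(1) The measure $\mu$ is supported in $C$ and has no mass on $\N$. Hence $\supp\mu\subseteq\overline{C\setminus\N}$. By Lemma~\ref{lm:disc}, through each point of $C\setminus\supp\mu$ passes a curve along which the ratios of $d+1$ roots are constant. Such a point is not regular. So $C\setminus\N\subseteq\supp\mu$. The remaining inclusions are \eqref{eq:incl}.

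(2) Use the coordinates $\zeta_i=\be_i/\be_0$ near $y$. Then $C$ is given by $|\zeta_1|=\dots=|\zeta_d|=1$. Up to a pluriharmonic summand, $G_j$ is the sum $g_j(\zeta)$ of the $d-j$ largest among $0,\log|\zeta_1|,\dots,\log|\zeta_d|$. The measure $dd^cg_0\wedge\dots\wedge dd^cg_n$ on $(\bC^*)^d$ is invariant under $\bT^d$. It is supported on $\bT^d$, because near any other point one of the $g_j$ is pluriharmonic. So it is $\kappa_d$ times the Haar measure, where $\kappa_d$ depends only on $d$.

To find $\kappa_d$, take $c=t^{-1}+t^d$. Then the points $x$ correspond to the unordered $(d+1)$-tuples of roots with product $(-1)^{d+1}$. The ordered tuples form an unramified covering of degree $d+1$ of the $\zeta$-space. They also form a covering of degree $(d+1)!$ of the $x$-space, ramified only over the discriminant, which carries no mass. The total mass of $\mu$ is thus $\kappa_d(d+1)/(d+1)!$. By Theorem~\ref{th:limit} it equals $1$, whence $\kappa_d=d!$.

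(3) Among the polynomials of degree $k+h$ with nonzero constant term, those having $d+2$ roots of equal modulus form a semialgebraic set of real codimension at least $d+1$. For $c$ outside a nowhere dense semialgebraic set, the family $Q(\cdot,x)$ therefore meets it in a set of real dimension at most $d-1$. On such a semialgebraic set the functions $x_0,\dots,x_n$ are algebraically dependent. So it lies in a complex hypersurface and, like $\N$, carries no mass of $\mu$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Here $k=3$, $h=4$ and $d=2$. At $y=(0,9)$ we have
$$Q(t,y)=t^7+4t^6-9t^4+8t-4=(t^3-1)(t^2+2t-2)^2.$$
The roots, listed by increasing modulus, are $a,a,1,\omega,\omega^2,b,b$, where $a=\sqrt3-1$, $b=-\sqrt3-1$ and $\omega=e^{2\pi i/3}$. Thus $|\al_3|=|\al_4|=|\al_5|$, and $y\in C$.

Suppose that points $x=x^{(m)}\in\E_m$ tend to $y$ along some sequence $m\to\infty$. All limits below are taken along this sequence. Write
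$$Q(t,x)=q_-(t)\,(t-\be_0)(t-\be_1)(t-\be_2)\,q_+(t),$$
where $q_\pm$ are monic, $q_-\to(t-a)^2$, $q_+\to(t-b)^2$ and $\be_l\to\omega^l$. Define $z_1,z_2\to0$ by $\be_l=\be_0\omega^le^{z_l}$. We derive two incompatible relations for $z_1,z_2$.

\smallskip
\emph{The first relation.} Put $M=m+4$. By \eqref{eq:gap}, $SQ=U-t^MW$ with $U,W\in Pol_2$ not both zero. Hence
\begin{equation}\label{eq:UW}
U(\be_l)=\be_l^MW(\be_l),\qquad l=0,1,2.
\end{equation}
Fix a norm on $Pol_2$. Interpolation at the three points $\be_l$ gives $\|U\|=O(1.1^M\|W\|)$ and $\|W\|=O(1.1^M\|U\|)$. In particular, both polynomials are nonzero.

The remainder of $U$ modulo $q_-$ equals that of $t^MW$. By Hermite's integral formula on the circle $|t|=0.8$, it is $O(0.8^M\|W\|)=o(\|U\|)$. Likewise, the remainder of $W$ modulo $q_+$ equals that of $t^{-M}U$. Integrating over a small circle around $b$ we see that it is $O(2^{-M}\|U\|)=o(\|W\|)$. Hence $U=u\,(q_-+o(1))$ and $W=w\,(q_++o(1))$ with nonzero numbers $u,w$.

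Put $r(t)=(t-a)^2/(t-b)^2$. By \eqref{eq:UW}, $(\be_l/\be_0)^M\to r(\omega^l)/r(1)$. Cubing, we get
\begin{equation}\label{eq:first}
e^{3Mz_l}\to\varrho_l^3,\qquad \varrho_l=\frac{r(\omega^l)}{r(1)},\qquad l=1,2.
\end{equation}
The numbers $\varrho_l$ are algebraic, and
$$|\varrho_1|=|\varrho_2|=\frac{4-\sqrt3}{4+\sqrt3}\,(2+\sqrt3)^4>1.$$

\smallskip
\emph{The second relation.} Let $F(\tau,z_1,z_2)$ be the divided difference of $c$ at the nodes $t_0=\tau$, $t_1=\tau\omega e^{z_1}$, $t_2=\tau\omega^2e^{z_2}$. Since $c$ agrees with a linear function at $\be_0,\be_1,\be_2$, we have $F(\be_0,z_1,z_2)=0$. At the three roots of $t^3=\tau^3$ the symbol agrees with the linear function
$$(4\tau^3-4\tau^{-3})+(\tau^3+8\tau^{-3})\,t.$$
Therefore $F(\tau,0,0)\equiv0$. So $F=z_1F_1+z_2F_2$ with $F_1,F_2$ holomorphic near $(1,0,0)$.

Subtracting a linear function from $c$ does not change $F$, so
$$F=\sum_{l=0}^2\frac{f(t_l,y)}{\prod_{l'\ne l}(t_l-t_{l'})}.$$
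All three numerators vanish at $(1,0,0)$. Differentiating in $z_l$ we get
$$\gamma_l:=F_l(1,0,0)=\frac{\omega^l\,\partial_tf(\omega^l,y)}{3\omega^{2l}}=\omega^l(\omega^{2l}+2\omega^l-2)^2.$$
Thus $\gamma_1=7+15\omega=(-1+15\sqrt3\,i)/2$ and $\gamma_2=\overline{\gamma_1}$. The number $\la=-\gamma_2/\gamma_1$ is algebraic and not real, and
\begin{equation}\label{eq:second}
z_1=(\la+o(1))\,z_2.
\end{equation}

\smallskip
By \eqref{eq:first}, the numbers $M\re z_1$ and $M\re z_2$ are bounded. Since $\im\la\ne0$, taking real parts in \eqref{eq:second} shows that $M\im z_2$ is bounded as well. Passing to a subsequence, we may assume that $3Mz_2\to Z$. Then
$$e^Z=\varrho_2^3,\qquad e^{\la Z}=\varrho_1^3,$$
and $Z\ne0$ because $|\varrho_2|>1$. The Gelfond--Schneider theorem (see \cite{Ba}) says that if $Z\ne0$ and $\la$ is algebraic and not rational, then $e^Z$ and $e^{\la Z}$ cannot both be algebraic. This contradiction proves the theorem.
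\end{proof}

\section{Proof of the generalized Szeg\H o theorem}\label{sec:herm}

Call a Laurent polynomial $g$ \emph{symmetric} if $g(t)=t^n\overline{g(t)}$ on $\bT$, that is, if $g_{n-j}=\overline{g_j}$ for all $j$. A multihermitian symbol is symmetric. If $g$ and $p$ are symmetric, then $g\bar p$ is real on $\bT$.

\begin{proof}[Proof of Theorem~\ref{th:herm}]
(1) Let $x\in\E_m$. Write $\sum x_jt^j=p_1+ip_2$ with symmetric $p_1,p_2\in Pol_n$. Taking $p=p_2$ in \eqref{eq:orth} we get
$$\int_\bT(c-p_1)\overline{p_2}\,d\nu=i\int_\bT|p_2|^2\,d\nu.$$
The left-hand side is real, so $p_2=0$. This proves Conjecture~\ref{con:2}.

Thus $f=f(\cdot,x)$ is symmetric, and its $2k+n$ roots are invariant under $t\mapsto1/\bar t$. Let $\be_1,\dots,\be_s$ be the roots on $\bT$, repeated according to multiplicity. Then $s\equiv n\pmod 2$. We now use the usual sign argument for orthogonal polynomials. If $s\le n$, then some nonzero multiple $p$ of $t^{(n-s)/2}\prod(t-\be_l)$ is a symmetric element of $Pol_n$. The function $f/p$ is real, continuous and nowhere zero on $\bT$. So $f\bar p=(f/p)|p|^2$ has constant sign, which contradicts \eqref{eq:orth}.

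Hence $s\ge n+2$. At most $k-1$ roots lie inside $\bT$ and at most $k-1$ lie outside, so $x\in C$.

(2) The function
$$N(x)=\sum_j|x_j-\overline{x_{n-j}}|^2=2|x|^2-2\re\sum_jx_jx_{n-j}$$
is strictly plurisubharmonic. Its restriction to a nonconstant holomorphic disc has no local maximum. By Lemma~\ref{lm:disc}, every point where $N$ attains its maximum over the compact set $C$ therefore lies in $\supp\mu$. By (1) and \eqref{eq:incl}, $N=0$ on $\supp\mu$. So $N$ vanishes on $C$, and every point of $C$ is a maximum point. Hence $C=\supp\mu$, and (2) follows from \eqref{eq:incl}.

(3) By Jensen's formula,
$$G(x):=\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta},x)|\,d\theta=\log|c_h|+\sum_l\log^+|\al_l(x)|.$$
So $G$ is continuous and plurisubharmonic, and $G\ge G_j$ for all $j$. For $x\in C$ we have $N(x)=0$, so $f(\cdot,x)$ is symmetric and $|\al_k||\al_{k+d}|=1$. Thus $|\al_k|=\dots=|\al_{k+d}|=1$, and $G_0=\dots=G_n=G$ on $C$.

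For $\eps>0$ the function $\max(G_j+\eps,G)$ equals $G_j+\eps$ in a neighborhood of $C$. Therefore
$$\bigwedge_{j=0}^ndd^c\max(G_j+\eps,G)\ \ge\ \mu.$$
As $\eps\to0$ these functions tend uniformly to $G$, and we obtain $(dd^cG)^d\ge\mu$.

It remains to compute $(dd^cG)^d$. For $t\in\bT$ let $\Pi_t$ be the hyperplane $\{x:f(t,x)=0\}$. For distinct $t_1,\dots,t_j$ with $j\le d$ these hyperplanes meet transversally. Let $j<d$ and $\Pi=\Pi_{t_1}\cap\dots\cap\Pi_{t_j}$. The integral defining $G$, Fubini's theorem and (c) show that $dd^c(G\,[\Pi])$ is the average of $[\Pi\cap\Pi_t]$ over $t\in\bT$. By induction, $(dd^cG)^j$ is the average of $[\Pi_{t_1}\cap\dots\cap\Pi_{t_j}]$ over $\bT^j$.

For $j=d$ the intersection is the single point $\La(t_1,\dots,t_d)$. So $(dd^cG)^d$ is the image of the Haar measure under $\La$. This probability measure dominates the probability measure $\mu$, hence the two coincide.
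\end{proof}

\section{Final remarks}

We close with three questions which the above arguments leave open.

\begin{problem}
Does Conjecture~\ref{con:1} fail for some symbol with $n\ge2$?
\end{problem}

By Theorems~\ref{th:nonres} and~\ref{th:herm}, such a symbol must be resonant and cannot be multihermitian. The proof of Theorem~\ref{th:counter} uses that a curve in $\bC^2$ is a hypersurface, so that the single relation \eqref{eq:second} bounds all the numbers $Mz_l$.

\begin{problem}
For a resonant symbol, describe the accumulation points of the sets $\E_m$ which lie outside $\supp\mu$.
\end{problem}

By Lemma~\ref{lm:disc} all such points lie on the curves $x(\tau)$ of Lemma~\ref{lm:dil}.

\begin{problem}
The map $\La$ makes sense for any sufficiently smooth function on $\bT$. For which symmetric symbols with infinitely many nonzero coefficients does $\mu_m$ converge to the image of the Haar measure under $\La$?
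\end{problem}

\end{document}
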